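\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[ruled,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\St}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Stot}{\mathcal{S}_{\mathrm{tot}}}
\newcommand{\Atot}{\mathcal{A}_{\mathrm{tot}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Shift}{\texttt{Shift}}
\newcommand{\Prune}{\texttt{Prune}}
\newcommand{\Apx}{\texttt{Apx}}

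\title{A Short Proof of the Exact-to-Approximate Reduction for\\ Discounted Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graur, Sidford, and Tu gave a randomized reduction that solves a discounted Markov decision process exactly, using a number of policy evaluations and approximate solves that is nearly linear in the number of states. We give a short proof of their theorem, with the same running time and the same accuracy requirement. It consists of one loop invariant and the recurrence for the harmonic numbers, and it avoids a step of the original argument that is incorrect as stated. The same invariant also yields a deterministic reduction that is at least as efficient.
\end{abstract}

\section{Introduction}\label{sec:intro}

A $\gamma$-discounted Markov decision process ($\gamma$-DMDP) is a basic model of sequential decision making. We consider the problem of \emph{solving} one exactly: given explicit access to its $\Stot$ states and $\Atot$ actions, output an optimal policy and its values.

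Many fast algorithms compute approximately optimal values. They do not directly give exact algorithms, since a suboptimal policy can be arbitrarily close to optimal. Ye~\cite{Ye05} obtained the first exact algorithm that is strongly polynomial for fixed $\gamma$, using an interior point method, and policy iteration was later shown to have this property as well~\cite{Ye11,HMZ13,Sch13}. Recently, Graur, Sidford, and Tu~\cite{GST26} showed that any approximate solver can be turned into an exact one. Their main theorem is a randomized reduction that makes only $\tilde O(\Stot)$ calls to the solver.\footnote{$\tilde O(\cdot)$ hides factors polylogarithmic in $\Atot$ and nothing that depends on $\gamma$. Time is measured in arithmetic operations and comparisons, and $\omega$ is the exponent of matrix multiplication. Theorem and section numbers for \cite{GST26} refer to the arXiv version.} The goal of this paper is to prove that theorem as simply as possible.

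\subsection{Our Results}

We use the same notion of approximation as \cite{GST26}.

\begin{definition}[Approximate Solver]\label{def:apx}
A \emph{$\delta$-approximate solver} takes a $\gamma$-DMDP with rewards $r$ and optimal values $v_*$, and returns a vector $w$ with $\|v_*-w\|_\infty\le\delta\|r\|_\infty$. We write $\T(\Stot,\Atot,\delta)$ for a bound on its running time on inputs with $\Stot$ states and at most $\Atot$ actions. If the solver is randomized, its output must always be correct and $\T$ bounds its expected time.
\end{definition}

\paragraph{A Short Proof.}
Our main contribution is a new proof of the following theorem.

\begin{theorem}[{Randomized Reduction, \cite[Theorem 1.4]{GST26}}]\label{thm:rand}
A $\gamma$-DMDP can be solved by a randomized algorithm in expected time
\[
\tilde O(\Stot^{\omega+1}+\Stot^2\Atot)+\tilde O(\Stot)\cdot\T\bigl(\Stot,\Atot,\tfrac{1-\gamma}{4}\bigr).
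\]
\end{theorem}

From \cite{GST26} we keep the plan of drawing a random policy, shifting the rewards by its values, discarding actions, and counting the policies that remain. Their analysis tracks individual actions. It shows that a suboptimal policy contains an action of very negative advantage at the optimum, builds a subroutine that approximates the values well enough to detect that action, and proves that the number of policies halves in expectation by an induction that conditions on the use of the worst action. Two changes let us do without these steps.

First, we alternate between discarding large rewards and shifting by the solver's output. A single invariant, $\|v_*\|_\infty\le\eps$, then justifies both preparing the solver's input and discarding afterwards. Second, we state the outcome for whole policies: \emph{every policy that survives is strictly better than the one drawn}. The algorithm is thus a search for the minimum of a list by jumping to a random smaller element, whose analysis takes one line. The only result on DMDPs that we quote is Bellman's optimality theorem.

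Our proof also closes a gap. One discarding rule in \cite{GST26} can remove an optimal action (Remark~\ref{rem:gap}), and the direct repair needs accuracy $\Theta((1-\gamma)^2)$. Theorem~\ref{thm:rand} confirms that $\Theta(1-\gamma)$ suffices, as they stated.

\paragraph{Removing the Randomness.}
The lemma behind Theorem~\ref{thm:rand} can also eliminate many policies at once. This gives a stronger result, which is not needed for the proof of Theorem~\ref{thm:rand}.

\begin{theorem}[Deterministic Reduction]\label{thm:det}
Let $L=1+\ln(\Atot/\Stot)$. A $\gamma$-DMDP can be solved in time
\[
O(\Stot^2\Atot L)+O(\Stot L)\cdot\T\bigl(\Stot,\Atot,\tfrac{1-\gamma}{4}\bigr)
\]
by an algorithm that uses no randomness outside the solver. For a randomized solver the bound holds in expectation.
\end{theorem}

Since $L\le\Atot/\Stot$, this implies the deterministic reduction \cite[Theorem 1.2]{GST26} as well as the randomized one; see Table~\ref{tab:compare}. For example, value iteration has $\T=O(\frac{\Stot\Atot}{1-\gamma}\log\frac{2}{1-\gamma})$ at this accuracy, so it gives a deterministic exact algorithm with running time $\tilde O(\frac{\Stot^2\Atot}{1-\gamma}\log\frac{2}{1-\gamma})$.

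\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
Reduction & Solver calls & Other work & Type\\\hline
\cite[Theorem 1.2]{GST26} & $O(\Atot)$ & $O(\Stot^\omega\Atot+\Stot\Atot^2)$ & Deterministic\\\hline
\cite[Theorem 1.4]{GST26}, Theorem~\ref{thm:rand} & $\tilde O(\Stot)$ & $\tilde O(\Stot^{\omega+1}+\Stot^2\Atot)$ & Randomized\\\hline
Theorem~\ref{thm:det} & $\tilde O(\Stot)$ & $\tilde O(\Stot^2\Atot)$ & Deterministic\\\hline
\end{tabular}
\caption{Reductions from exact solving to $\Theta(1-\gamma)$-approximate solving.}
\label{tab:compare}
\end{table}

\subsection{Additional Related Work}

\paragraph{Shifting and Discarding.}
Tests that discard actions using bounds on the optimal values go back to MacQueen~\cite{Mac67}. Reward shifting is also known as potential-based shaping~\cite{NHR99}. Mustafin, Pakharev, Olshevsky, and Paschalidis~\cite{MPOP24} combine repeated shifts with a filter on very negative rewards, and obtain an iteration bound that depends on the gap between optimal and suboptimal actions. Our inner loop applies this combination to a black-box solver, in the manner of iterative refinement. Solving linear programs exactly by alternating approximate solves with the removal of constraints is an idea of Tardos~\cite{Tar86}.

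\paragraph{Counting Arguments.}
The harmonic bound for jumping to a random smaller element is folklore. Random policies have also been used to initialize policy iteration~\cite{KMG16}. The count of replacements in the proof of Theorem~\ref{thm:det} is a standard load-balancing argument; see, e.g., the balls-in-urns game of Cosson, Massouli\'e, and Viennot~\cite{CMV23}.

\subsection{Paper Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:prune} proves our one lemma. Section~\ref{sec:rand} deduces Theorem~\ref{thm:rand}, and Section~\ref{sec:det} deduces Theorem~\ref{thm:det}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{General Notation.}
We write $\|\cdot\|$ for the $\ell_\infty$ norm. Inequalities between vectors are entrywise.

\paragraph{$\gamma$-DMDPs.}
Fix $\gamma\in(0,1)$. A $\gamma$-DMDP $\M=(\St,\A,p,r)$ has a finite set $\St$ of states and a finite set $\A$ of actions $(s,a)$, at least one at each state $s$. Each action has a reward $r_{s,a}\in\R$ and a distribution $p(s,a)$ over next states. A \emph{policy} $\pi$ selects one action at each state. With $\bP_\pi$ its transition matrix and $r_\pi$ its reward vector, its \emph{values} are
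\[
v_\pi=\sum_{t\ge0}\gamma^t\bP_\pi^t r_\pi=(\bI-\gamma\bP_\pi)^{-1}r_\pi ,
\]
which can be computed in $O(\Stot^\omega)$ time. Each entry of $(1-\gamma)v_\pi$ is an average of rewards, so
\begin{equation}\label{eq:range}
\frac{\min r}{1-\gamma}\le[v_\pi]_s\le\frac{\max r}{1-\gamma}\qquad\text{for all }s\in\St.
\end{equation}

\begin{fact}[{Bellman Optimality; see \cite[Chapter 6]{Put94}}]
There is a policy whose values $v_*$ satisfy $v_*\ge v_\pi$ for all policies $\pi$. Moreover,
\begin{equation}\label{eq:bellman}
r_{s,a}\le[v_*]_s-\gamma\langle p(s,a),v_*\rangle\qquad\text{for all }(s,a)\in\A.
\end{equation}
\end{fact}

The \emph{error} of a policy is $\err(\pi)=\|v_*-v_\pi\|$, and $\pi$ is \emph{optimal} if its error is zero. The actions of an optimal policy satisfy \eqref{eq:bellman} with equality, because $r_\pi=(\bI-\gamma\bP_\pi)v_\pi$.

\paragraph{Shifting and Discarding.}
We modify $\M$ in place, and $r$, $v_\pi$, $v_*$ always refer to the current instance. There are two operations.
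\begin{itemize}
\item $\Shift(u)$, for $u\in\R^{\St}$, replaces each $r_{s,a}$ by $r_{s,a}+\gamma\langle p(s,a),u\rangle-u_s$ in $O(\Stot\Atot)$ total time. This subtracts $(\bI-\gamma\bP_\pi)u$ from $r_\pi$. Hence it subtracts $u$ from every $v_\pi$ and from $v_*$.
\item \emph{Discarding} deletes actions that no optimal policy uses. A policy \emph{survives} if none of its actions is deleted. The values of surviving policies, and $v_*$, are unchanged.
\end{itemize}
Neither operation changes the error of a surviving policy. So it suffices to find an optimal policy of the current instance, and then evaluate it once with the original rewards.

\section{From Approximate Values to Better Policies}\label{sec:prune}

Fix $\delta=(1-\gamma)/4$ and a $\delta$-approximate solver $\Apx$. Algorithm~\ref{alg:prune} takes a lower bound $u$ on the optimal values and eliminates every policy that is at least as far from $v_*$ as $u$ is. Its two steps feed each other. A bound on $\|v_*\|$ lets us discard all large rewards. Small rewards make $\Apx$ accurate, so shifting by its output improves the bound on $\|v_*\|$.

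\begin{algorithm}[ht]
\caption{$\Prune(u)$, for $u\le v_*$}\label{alg:prune}
$\Shift(u)$, then set $\rho\gets\max r$ and $\eps\gets\rho/(1-\gamma)$.\label{line:shift}\;
\lIf{$\rho=0$}{halt and output a policy whose rewards are all zero}
\For{$i=1,2,3$}{
Discard every action with $|r_{s,a}|>2\eps$.\label{line:discard}\;
$\Shift(\Apx(\M))$, then set $\eps\gets2\delta\eps$.\label{line:refine}\;
}
\end{algorithm}

\begin{lemma}\label{lem:prune}
Let $u\le v_*$ and $\eta=\|v_*-u\|$. Either $\Prune(u)$ halts with an optimal policy, or every optimal policy survives it and every surviving policy $\sigma$ has $\err(\sigma)<\eta$. It takes $O(\Stot\Atot)$ time plus at most three calls to $\Apx$.
\end{lemma}

\begin{proof}
The time bound is immediate. After Line~\ref{line:shift} we have $v_*\ge0$ and $\|v_*\|=\eta$. Hence \eqref{eq:bellman} and \eqref{eq:range} give, respectively,
\[
\rho\le\eta\qquad\text{and}\qquad\eta\le\frac{\rho}{1-\gamma}.
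\]
If $\rho=0$, then $v_*=0$, so the optimal policies are exactly those whose rewards are all zero. Otherwise $\rho>0$.

We claim that $\|v_*\|\le\eps$ at the start of each pass of the loop. We have just shown this for the first pass. Whenever it holds, equality in \eqref{eq:bellman} gives $|r_{s,a}|\le2\eps$ for the actions of every optimal policy, so Line~\ref{line:discard} keeps them. After that line $\|r\|\le2\eps$, so the output of $\Apx$ is within $2\delta\eps$ of $v_*$. Shifting by it leaves $\|v_*\|\le2\delta\eps$, which proves the claim.

In the third pass $\eps=(2\delta)^2\rho/(1-\gamma)=(1-\gamma)\rho/4$. Right after Line~\ref{line:discard} of that pass, \eqref{eq:range} shows that every surviving policy $\sigma$ has
\[
\err(\sigma)\le\|v_*\|+\|v_\sigma\|\le\eps+\frac{2\eps}{1-\gamma}\le\frac34\rho<\eta.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:gap}
The second claim of \cite[Section 3.2]{GST26} says, in our notation, that after $\Shift(v_\pi)$ no optimal policy uses a reward below $-(1+\gamma)\rho$. This can fail. Let $\gamma=0.9$. Give state $y$ two self-loops with rewards $0$ and $1$, and give state $x$ a self-loop with reward $0$ and a move to $y$ with reward $-2$. If $\pi$ takes the two zero-reward loops, then $v_\pi=0$ and $\rho=1$. The move has reward below $-1.9$, yet it is the only optimal action at $x$, with value $-2+0.9\cdot10=7$. A valid threshold must be larger by a factor of order $1/(1-\gamma)$, as it is in our first pass. Calling the solver a second time recovers this factor without changing $\delta$.
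\end{remark}

\section{Randomized Reduction}\label{sec:rand}

The algorithm repeats the following iteration until it halts:
\begin{quote}
Form a policy $\pi$ by choosing a remaining action at each state, uniformly and independently. Compute $v_\pi$ and call $\Prune(v_\pi)$.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Since $v_\pi\le v_*$, Lemma~\ref{lem:prune} applies with $\eta=\err(\pi)$, and the output is optimal. On any current instance, an iteration takes expected time at most $C=O(\Stot^\omega+\Stot\Atot)+3\,\T(\Stot,\Atot,\delta)$.

We show by induction on $N$ that, from an instance with $N$ policies, the expected total time is at most $CH_N$, where $H_N=\sum_{j=1}^N1/j$ and $H_0=0$. List the policies by nondecreasing error. The position $j$ of $\pi$ is uniform in $\{1,\dots,N\}$, and by Lemma~\ref{lem:prune} the iteration either halts or leaves at most $j-1$ policies. The expected total time is therefore at most
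\[
C+\frac1N\sum_{j=1}^NCH_{j-1}=C+C(H_N-1)=CH_N .
\]
Initially $N\le\Atot^{\Stot}$, so $H_N\le1+\Stot\ln\Atot$, and the theorem follows.
\end{proof}

\section{Deterministic Reduction}\label{sec:det}

In place of one random policy, we now keep $k=\lceil\Atot/\Stot\rceil$ policies $\pi_1,\dots,\pi_k$ spread evenly over the actions. (In this section $\Atot$ is the initial number of actions.) At each state, arrange the actions in a cycle and \emph{deal} them out in that order, skipping discarded ones. Begin by dealing each $\pi_i$ one action at every state. Then repeat the following iteration until it halts:
\begin{quote}
Let $u$ be the entrywise maximum of $v_{\pi_1},\dots,v_{\pi_k}$ and call $\Prune(u)$. For each $i$ and $s$ such that $\pi_i(s)$ was discarded, replace it by the next action dealt at $s$.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
For every $i$ we have $v_{\pi_i}\le u\le v_*$, so Lemma~\ref{lem:prune} applies with $\eta\le\err(\pi_i)$. Thus the output is optimal, and no $\pi_i$ survives an iteration that does not halt. Each such iteration therefore causes at least $k$ replacements.

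Next we bound the total number of replacements. Fix a state $s$ that starts with $n_s$ actions. Any two remaining actions at $s$ have been dealt equally often, up to one, and a policy keeps its action until that action is discarded. So if an iteration begins with at least $j$ actions at $s$, each of them is used by at most $1+k/j$ of the $\pi_i$. Viewing the actions as discarded one at a time, the discard that lowers their number from $j$ to $j-1$ causes at most $1+k/j$ replacements. By concavity of the logarithm, the total is at most
\[
\sum_{s\in\St}\sum_{j=2}^{n_s}\Bigl(1+\frac kj\Bigr)\le\Atot+k\sum_{s\in\St}\ln n_s\le\Atot+k\Stot\ln\frac{\Atot}{\Stot}\le k\Stot L .
\]
Hence there are at most $\Stot L+1$ iterations.

To evaluate the policies, store the matrices $(\bI-\gamma\bP_{\pi_i})^{-1}$, which shifts do not affect. As $k\Stot\le2\Atot$, computing them initially takes $O(k\Stot^3)=O(\Stot^2\Atot)$ time. A replacement changes one row of $\bB=\bI-\gamma\bP_{\pi_i}$, and the matrix is invertible both before and after. The Sherman--Morrison formula
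\[
(\bB+xy^\top)^{-1}=\bB^{-1}-\frac{\bB^{-1}xy^\top\bB^{-1}}{1+y^\top\bB^{-1}x}
\]
then updates the inverse in $O(\Stot^2)$ time, for a total of $O(k\Stot^3L)=O(\Stot^2\Atot L)$. Given the inverses, an iteration computes $u$ in $O(k\Stot^2)=O(\Stot\Atot)$ time, and $\Prune$ takes $O(\Stot\Atot)$ time plus at most three solver calls. Summing over the iterations gives the stated bound.
\end{proof}

\end{document}
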